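\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[comma]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{conditionM}{Condition M$(\eta)$}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\graph}{\mathbf{g}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\upc}{\bar c}
\newcommand{\loc}{\underline{c}}

\title{Conflict in Networks:\\ Uniqueness of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Esteban--Ray model of conflict when the loss that a group suffers from the victory of another is their distance in a network. Equilibrium is known to be unique if the marginal cost of effort is convex, which for power costs requires an exponent of at least $2$. We show that a cost function delivers uniqueness on all networks, with any mix of public and private prizes, if and only if the elasticity of marginal cost is at least $1/3$. For power costs this means an exponent of at least $4/3$. With public prizes and power costs, we also find the exact threshold of each individual network.
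\end{abstract}

\textbf{JEL codes:} C62, C72, D72, D74, D85

\textbf{Keywords:} conflict, contests, networks, uniqueness

\section{Introduction}

A group that loses a social conflict is seldom indifferent to who wins it. Defeat by a party with a similar program, or by a community with a similar language, hurts less than defeat by a distant one. \cite{ER99,ER11} (henceforth ER) build their theory of conflict on this observation. Groups spend effort to raise the chance that their favorite outcome is implemented, and each loses an amount that depends on the winner. The model supplies the behavioral link between polarization and conflict, and it underlies the empirical analysis of \cite{EMR12}.

For the distribution of a population to determine its level of conflict, the equilibrium must be unique. When losers do not care who wins, convex costs are enough \citep{SO97,CH05}. When they do care, ER obtain uniqueness by requiring the \emph{marginal} cost to be convex. Among the costs $r^\theta/\theta$ this covers $\theta\ge2$. It leaves open the whole range between the quadratic case and the linear case that is standard in contest theory. ER's result places no restriction on the losses, although in applications the losses are distances. To our knowledge, it has remained unknown which costs guarantee uniqueness in that setting.

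In this paper we answer this question. Our network setting is that of \cite{HO20} (henceforth HO), who study the measurement of polarization. They place groups on a network, measure alienation by shortest paths, and observe that a network sets free a quantity that is fixed on the real line: the ratio $c$ of the distance between two lateral groups to their common distance from a third. The range of this ratio determines the admissible exponents of the polarization index. We place the conflict game on the same networks, where a similar ratio can be defined for two \emph{camps} of groups. This \emph{lateral ratio} determines the admissible curvature of costs.

Our main result is that a cost function yields a unique equilibrium on every network if and only if the elasticity of marginal cost is everywhere at least $1/3$ (Theorem \ref{thm:main}). The sufficiency part allows for different costs across groups and for arbitrary private prizes, so it covers both of ER's models. When the prize is public, strict convexity of costs is enough on a class of networks that includes lines, trees, and networks of votes or rankings (Proposition \ref{prop:neg}).

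We then turn to a fixed network. For public prizes and power costs, we give a formula for the exact range of exponents under which equilibrium is unique for all group sizes (Theorem \ref{thm:exact}). We also show that the geometry is indispensable: without either symmetry or the triangle inequality, the bound $\theta\ge2$ cannot be lowered (Proposition \ref{prop:ER}). Finally, with public prizes, a bound $c$ on the lateral ratio corresponds exactly to the elasticity $(c-1)/(c+1)$ (Theorem \ref{thm:gen}). Networks are the case $c=2$, and ER's bound is the limit $c\to\infty$.

\medskip
\begin{flushleft}\textbf{\large Related literature}\end{flushleft}

The closest earlier results are the two uniqueness theorems of ER, which we discuss in Section \ref{sec:previous}. Lottery contests go back to \cite{Tullock80}, and \cite{Linster93} lets losers care about the identity of the winner. \cite{KK15} study such externalities in all-pay auctions. \cite{CS11} obtain multiple equilibria from a different source, namely spillovers of effort. In \cite{XZZ19} a network records who fights whom in several battles, whereas here there is one battle and the network records preferences. HO generalize the axiomatization of \cite{ER94} and do not analyze a game.

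Our proofs borrow several tools. We pass from a local to a global statement through the univalence theorem of \cite{GN65}, and Proposition \ref{prop:neg} is a monotonicity argument in the style of \cite{Rosen65}. The constant $1/3$ has a precedent in spectral graph theory. \cite{BJST25} conjectured that the normalized distance Laplacian of a graph has spectral gap at least $2/3$, and \cite{KP26} proved this. Our Lemma \ref{lem:form} is a weighted form of the argument of Kumar and Patra, and we claim no novelty for it. That lemma alone does not give uniqueness, since with unequal elasticities and private prizes the Jacobian of the game has no evident symmetric form. Steps 2 and 3 of the proof of Theorem \ref{thm:main} deal with this difficulty.

Section \ref{sec:model} presents the game and some examples. Section \ref{sec:char} contains the characterization. Section \ref{sec:disc} examines the role of network structure and the connection with earlier work, and Section \ref{sec:conc} concludes. Auxiliary lemmas are proved in the Appendix.

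\section{Networks and conflict}\label{sec:model}

There are $n\ge2$ groups, and group $i$ has size $\pi_i>0$. The groups occupy distinct nodes of a finite, connected, undirected graph $\graph$ with positive link weights. Some nodes may be unoccupied. Following HO, we call $(\graph,\pi)$ a \emph{network} and let $d_{ij}$ be the length of a shortest path between groups $i$ and $j$. The matrices $D=(d_{ij})$ that arise in this way are exactly the metrics on $\{1,\dots,n\}$. Some of our statements concern an arbitrary \emph{loss matrix}, by which we mean a symmetric matrix $D$ with zero diagonal and positive entries elsewhere.

Each group chooses a total effort $x_i\ge0$. Writing $X=\sum_jx_j$, group $i$ wins with probability $p_i=x_i/X$. If $X=0$, some fixed lottery selects the winner. A member of group $i$ loses $d_{ij}$ when group $j$ wins, and she receives a private prize $b_i\ge0$ when her own group wins. Her payoff is
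\[
U_i(x)=p_ib_i-\sum_jp_jd_{ij}-C_i(x_i).
\]
We say that the prize is \emph{public} if $b=0$. An \emph{equilibrium} is a Nash equilibrium in pure strategies.

\begin{assumption}[Costs]
Each $C_i$ is a \emph{cost function}: it is convex and continuously differentiable on $[0,\infty)$, with $C_i(0)=0$ and $C_i'(x)>0$ for $x>0$.
\end{assumption}

In \cite{ER99} all groups share a \emph{per capita cost} $\gamma$, meaning that $C_i(x)=\gamma(x/\pi_i)$ for a cost function $\gamma$. We write $r_i=x_i/\pi_i$ for per capita effort.

Set $v_{ii}=0$ and $v_{ij}=d_{ij}+b_i$ for $j\ne i$, so that $U_i=b_i-\sum_jp_jv_{ij}-C_i(x_i)$. By Lemma \ref{lem:exist}, an equilibrium exists, and the equilibria are the profiles $x\ne0$ such that, for every $i$,
\begin{equation}\label{eq:foc}
R_i(x):=\frac{\sum_jv_{ij}x_j}{X^2}\le C_i'(x_i),\qquad\text{with equality if }x_i>0.
\end{equation}

\subsection{Examples}\label{sec:examples}

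\textbf{Networks of votes and preferences.} Two of HO's examples are natural settings for conflict. In the first, a node is a list of positions on several bills, and distance counts the bills on which two lists differ. In the second, a node is a ranking of alternatives, and distance counts the pairs ranked differently. The winning faction implements its own list or ranking.

\medskip\noindent
\textbf{Language trees.} Ethnic groups sit at the leaves of a weighted tree. The distance $d_{ij}$ reflects disagreement over public goods, and $b_i$ is a member's share of the resources that the winner appropriates.

\medskip\noindent
\textbf{Two divided camps.} Networks of cooperation among factions need not have any such regular structure. Take six groups of size one, split into two camps of three. Each group has a link of weight one to every group of the other camp, and no other links. Distances are then $2$ within a camp and $1$ across camps. Let $b=0$ and $\gamma(r)=r$.

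By \eqref{eq:foc}, it is an equilibrium for every group to exert $7/36$. It is also an equilibrium for the groups of one camp to exert $4/9$ each while the other camp stays out, since an outsider's marginal return is then $3/4$. Effort by one group provokes its own camp more than it provokes the other, so a fight inside either camp sustains itself. The question is how much convexity of costs is needed to rule this out.

\section{The lateral ratio and characterization}\label{sec:char}

We measure convexity by a condition that needs no higher derivatives.

\begin{conditionM}
The ratio $C'(x)/x^\eta$ is nondecreasing on $(0,\infty)$.
\end{conditionM}

For a twice differentiable $C$, this says that the elasticity $xC''(x)/C'(x)$ is at least $\eta$. For $C(x)=x^\theta/\theta$ it says that $\theta\ge1+\eta$. The condition is unaffected by rescaling the argument or the value of $C$. ER's assumptions $\gamma'(0)=0$ and $\gamma'''\ge0$ imply M$(1)$.

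For probability vectors $\mu,\nu$ over groups, let $d(\mu,\nu)=\sum_{i,j}\mu_i\nu_jd_{ij}$. We call $\mu$ and $\nu$ \emph{camps} if their supports are disjoint. The \emph{lateral ratio} of a loss matrix is
\[
\upc(D)=\max_{\text{camps }\mu,\nu}\ \frac{d(\mu,\mu)+d(\nu,\nu)}{2\,d(\mu,\nu)}.
\]
The maximum exists by compactness. Like the parameter $c$ of HO, it compares how far groups are from each other with how far they are from a third party. Here each camp plays the third party for the other. Every network has $\upc(D)<2$, by Lemma \ref{lem:form}.

We need some notation. Given a probability vector $p$ with positive entries and a number $\eta\ge0$, put $t_i=\sum_jp_jd_{ij}$. For $f,h\in\Real^n$ put
\begin{equation}\label{eq:B}
\av f=\sum_ip_if_i,\qquad
B(f,h)=\sum_{i,j}p_ip_jd_{ij}f_ih_j-\eta\sum_ip_it_if_ih_i .
\end{equation}
The form $B$ is symmetric, and $B(\mathbf 1,h)=(1-\eta)\sum_ip_it_ih_i$. We write $f=f^+-f^-$ for the decomposition into positive and negative parts. If both parts are nonzero, the \emph{camps of $f$} are given by $\mu_i=p_if_i^+/\av{f^+}$ and $\nu_i=p_if_i^-/\av{f^-}$.

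We use the following form of Theorems 2 and 4 of \cite{GN65}. \emph{Let $F:\Real^n\to\Real^n$ be differentiable. Suppose that at every point its Jacobian $J$ has the property that each $u\ne0$ satisfies $u_i(Ju)_i>0$ for some $i$. Then $F$ is injective.}

\begin{theorem}\label{thm:main}
A per capita cost $\gamma$ yields a unique equilibrium for every network $(\graph,\pi)$ and all private prizes $b\ge0$ if and only if $\gamma$ satisfies \emph{M}$(1/3)$.

Sufficiency extends to arbitrary costs $C_1,\dots,C_n$ that each satisfy \emph{M}$(1/3)$. Necessity holds already for public prizes and groups of equal size.
\end{theorem}

\begin{proof}
\textit{Sufficiency.} Let $\eta=1/3$. We keep the symbol $\eta$ in Steps 1 and 2, which we will use again. Since $\upc(D)<2=(1+\eta)/(1-\eta)$, Lemma \ref{lem:form}(iii) gives, for every positive $p$,
\begin{equation}\label{eq:neg}
B(f,f)<0\quad\text{whenever }f\ne0\text{ and }\av f=0.
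\end{equation}

\smallskip
\textit{Step 1: reduction to a sign condition.} Let $x$ and $x'$ be equilibria. By Lemma \ref{lem:exist} both are positive, so \eqref{eq:foc} holds with equality. Define
\[
\eta_i=\frac{\log C_i'(x_i)-\log C_i'(x_i')}{\log x_i-\log x_i'}\quad\text{if }x_i\ne x_i',
\]
and $\eta_i=\eta$ otherwise. Condition M$(\eta)$ gives $\eta_i\ge\eta$. Consider the map
\[
F_i(\xi)=\eta_i\xi_i-\log R_i(e^{\xi_1},\dots,e^{\xi_n}).
\]
It takes the same value at $\log x$ and at $\log x'$, so it suffices to show that $F$ is injective. At a point where the winning probabilities are $p$, its Jacobian acts by
\begin{equation}\label{eq:jac}
(Ju)_i=\eta_iu_i-\frac{\sum_jv_{ij}p_ju_j}{\sum_jv_{ij}p_j}+2\av u .
\end{equation}
Suppose, for a contradiction, that some $u\neq0$ has $u_i(Ju)_i\le0$ for all $i$. Replacing $u$ by $-u$ if needed, assume that $\sigma:=\av u\ge0$. The inequalities remain valid when $\eta_i$ is lowered to $\eta$. Multiplying them by $\sum_jv_{ij}p_j=t_i+(1-p_i)b_i$ gives
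\begin{equation}\label{eq:sign}
u_i\,(y_i-b_i\beta_i)\ge0\quad\text{for all }i,
\end{equation}
where
\[
y_i=\sum_jp_jd_{ij}u_j-t_i(\eta u_i+2\sigma),\qquad
\beta_i=p_i(u_i-\sigma)+(1-p_i)(\eta u_i+\sigma).
\]

\smallskip
\textit{Step 2: a test vector.} If $\sigma=0$, then $u_i\beta_i\ge0$, so $u_iy_i\ge0$ for all $i$. This gives $B(u,u)=\sum_ip_iu_iy_i\ge0$, contrary to \eqref{eq:neg}. Hence $\sigma>0$, and we rescale $u$ so that $\sigma=1$. Then \eqref{eq:sign} implies
\begin{equation}\label{eq:tails}
y_i\ge0\ \text{ if }u_i\ge1,\qquad y_i\le0\ \text{ if }u_i\le-1/\eta .
\end{equation}
Let $w=u-\frac{2}{1-\eta}\mathbf 1$. Substitution in \eqref{eq:B} shows that
\begin{equation}\label{eq:w}
\av w=-\frac{1+\eta}{1-\eta}<0,\qquad B(w,f)=\sum_ip_iy_if_i\quad\text{for all }f.
\end{equation}

Let $u_i$ be a largest entry of $u$. Then $u_i\ge1$, and \eqref{eq:tails} gives
\[
t_iu_i\ge\sum_jp_jd_{ij}u_j\ge t_i(\eta u_i+2).
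\]
Thus $u_i\ge2/(1-\eta)>\av u$, so $u$ is not constant. The first inequality is therefore strict, and $w_i>0$. It follows that $\psi:=w^+$ is nonzero. So is $w^-$, because $\av w<0$.

We have $u_j>1$ on the support of $\psi$, so $B(w,\psi)\ge0$. Also $B(w^-,\psi)>0$, because $w^-$ and $\psi$ are nonzero, nonnegative, and have disjoint supports. Since $\psi=w+w^-$, we conclude that
\begin{equation}\label{eq:psi}
\av\psi>0,\qquad B(w,\psi)\ge0,\qquad B(\psi,\psi)>0 .
\end{equation}
By \eqref{eq:neg}, \eqref{eq:w}, \eqref{eq:psi} and Lemma \ref{lem:cone}, we reach a contradiction once we find a vector $\rho$ with
\begin{equation}\label{eq:rho}
0<\av\rho\le-2\av w,\qquad B(\rho,\rho)>0,\qquad B(w,w+\rho)\ge0 .
\end{equation}

\smallskip
\textit{Step 3: construction of $\rho$.} We now use $\eta=1/3$, so that $w=u-3\cdot\mathbf 1$ and $\av w=-2$. Let $S$ be the support of $\psi$ and $s=\sum_{i\in S}p_i$. Let $a=\av\psi$, so that $\av{w^-}=a+2$, and let $\mu,\nu$ be the camps of $w$. The inequality $B(w,\psi)\ge0$ reads
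\[
\tfrac13\sum_ip_it_i\psi_i^2\le a^2d(\mu,\mu)-a(a+2)\,d(\mu,\nu).
\]
By Lemma \ref{lem:form}(i), the right side is smaller than $\frac12a^2d(\mu,\mu)=\frac12\sum_{i,j}p_ip_jd_{ij}\psi_i\psi_j$. Lemma \ref{lem:small} then forces $s>4/9$.

Define
\[
\rho_i=\min\big\{6,\ \max\{3/2,\,-w_i\}\big\}.
\]
We check the three parts of \eqref{eq:rho}. First, $\rho_i=3/2$ on $S$, so
\[
0<\av\rho\le\tfrac32s+6(1-s)<4=-2\av w.
\]
Second, $\rho_i/\rho_j+\rho_j/\rho_i\le17/4<6$ for all $i,j$, so
\[
B(\rho,\rho)=\sum_{i,j}p_ip_jd_{ij}\Big(\rho_i\rho_j-\frac{\rho_i^2+\rho_j^2}{6}\Big)>0 .
\]
Third, $w_i+\rho_i$ is positive only if $u_i>3/2$, and negative only if $u_i<-3$. Hence $B(w,w+\rho)\ge0$ by \eqref{eq:tails} and \eqref{eq:w}. This is the desired contradiction, so $F$ is injective and $x=x'$.

\medskip
\textit{Necessity.} Suppose that $\gamma$ violates M$(1/3)$. Lemma \ref{lem:two}, with $c=2$, gives a game with equal groups, a public prize, and at least two equilibria, in which all losses between distinct groups lie in an interval $[L,2L]$. Such losses satisfy the triangle inequality. They are therefore the distances in the complete graph with link weights $d_{ij}$.
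\end{proof}

Two features of the theorem deserve mention. First, the condition is local in effort. If it fails on any interval, however short, then some network has multiple equilibria. Second, the binding configurations differ from those of HO. Their restriction comes from triples with $c$ near $1$. Ours comes from two camps that \emph{both} have internal distances near twice the distance between them. This cannot happen on the line, where much more is true.

A loss matrix has \emph{negative type} if $\sum_{i,j}d_{ij}f_if_j\le0$ whenever $\sum_if_i=0$. Any nonzero such $f$ is a multiple of a difference of camps, so negative type is equivalent to $\upc(D)\le1$. Likewise, the inequality is strict for all nonzero such $f$ exactly when $\upc(D)<1$.

\begin{proposition}\label{prop:neg}
Let the prize be public. If $\upc(D)\le1$ and all costs are strictly convex, the equilibrium is unique. If $\upc(D)<1$, it is unique for all cost functions, including linear ones.
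\end{proposition}

\begin{proof}
Let $x,x'$ be equilibria, with totals $X,X'$ and winning probabilities $p,q$. By \eqref{eq:foc} and convexity,
\[
(x_i-x_i')\big(R_i(x)-R_i(x')\big)\ge(x_i-x_i')\big(C_i'(x_i)-C_i'(x_i')\big)\ge0 .
\]
Summed over $i$, the left side equals
\[
\big[d(p,p)+d(q,q)-2d(p,q)\big]-\Big(\frac X{X'}+\frac{X'}X-2\Big)d(p,q).
\]
The bracket is nonpositive by negative type. Also $d(p,q)>0$, since at least two groups are active in any equilibrium. Hence $X=X'$, the bracket is zero, and all the displayed inequalities are equalities. Strict convexity now gives $x=x'$. If $\upc(D)<1$, the vanishing of the bracket gives $p=q$, and again $x=x'$.
\end{proof}

The proposition applies whenever distance is a weighted count of the binary divisions $(A,A^c)$ that separate two groups. Indeed, if $\sum_if_i=0$, each division contributes a positive multiple of $-(\sum_{i\in A}f_i)^2$ to $\sum_{i,j}d_{ij}f_if_j$. This covers the networks of votes, the networks of preferences, and the trees of Section \ref{sec:examples}. On a tree each link defines a division, and all contributions vanish only if $f=0$. So trees, and lines in particular, have $\upc(D)<1$.

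\section{Discussion}\label{sec:disc}

We first compute the threshold of a given network. We then compare our results with those of ER. Lastly, we show how the required elasticity varies with the bound on the lateral ratio.

\subsection{Network structure and uniqueness}

For power costs, the relevant statistic replaces the arithmetic mean in the lateral ratio by the geometric mean:
\[
\loc(D)=\max_{\text{camps }\mu,\nu}\ \frac{\sqrt{d(\mu,\mu)\,d(\nu,\nu)}}{d(\mu,\nu)}\ \le\ \upc(D).
\]

\begin{theorem}\label{thm:exact}
Fix a loss matrix $D$. Let the prize be public and let $\gamma(r)=r^\theta/\theta$ with $\theta>1$. The equilibrium is unique for all group sizes $\pi$ if and only if
\begin{equation}\label{eq:exact}
\theta\ge\frac{2\,\loc(D)}{\loc(D)+1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\eta=\theta-1$, so that \eqref{eq:exact} reads $(1-\eta)\loc(D)\le1+\eta$. For $z\ge0$, set $x_i=\pi_iz_i^{1/\theta}$ and $G(z)=x^\top Dx$. Equilibria are positive by Lemma \ref{lem:exist}, and \eqref{eq:foc} becomes
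\[
x_i(Dx)_i/X^2=z_i\quad\text{for all }i.
\]
The left side is invariant under rescaling of $x$, and $\partial G/\partial z_i=2x_i(Dx)_i/(\theta z_i)$. Normalizing $z$ therefore gives a bijection between equilibria and the interior critical points of $G$ on the simplex $\Sigma=\{z\ge0:\sum_iz_i=1\}$.

Every maximizer of $G$ on $\Sigma$ is interior. Indeed, if $z_i=0$ then $(Dx)_i>0$, so moving mass $\epsilon$ to coordinate $i$ gains an amount of order $\epsilon^{1/\theta}$ and loses $O(\epsilon)$.

Fix a positive $z$, and let $p=x/X$ and $T=\sum_ip_it_i$. For $f\in\Real^n$, write $f=f^0+\bar f\,\mathbf 1$ with $\bar f=\sum_ip_it_if_i/T$. Along the line $z_i(\epsilon)=z_i(1+\epsilon f_i)$, at $\epsilon=0$, we have $\dot x_i=x_if_i/\theta$ and $\ddot x_i=-\eta x_if_i^2/\theta^2$. Hence $\dot G/G=2\bar f/\theta$ and $\ddot G/G=2B(f,f)/(\theta^2T)$. Since $B(f,f)=B(f^0,f^0)+(1-\eta)\bar f^{\,2}T$, we obtain
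\begin{equation}\label{eq:hess}
\frac{d^2}{d\epsilon^2}\log G\,\Big|_{\epsilon=0}=\frac{2}{\theta^2}\Big(\frac{B(f^0,f^0)}{T}-\theta\bar f^{\,2}\Big).
\end{equation}

\textit{Sufficiency.} Under \eqref{eq:exact}, Lemma \ref{lem:spec} gives $B(f^0,f^0)\le0$. So $\log G$ is concave on the positive orthant, and every interior critical point is a maximizer on $\Sigma$. If there were two, $G$ would be constant on the segment between them. Being real analytic in the interior and continuous on $\Sigma$, it would be constant on the whole chord of $\Sigma$ through them. This would produce a maximizer on the boundary, which is impossible.

\textit{Necessity.} If \eqref{eq:exact} fails, Lemma \ref{lem:spec} provides a positive $p$ and a vector $f$ with $\sum_ip_it_if_i=0$ and $B(f,f)>0$. Put $z_i=p_it_i/T$ and $\pi_i=p_i/z_i^{1/\theta}$. Then $x=p$, and $z$ is an interior critical point of $G$ on $\Sigma$. The line $z(\epsilon)$ stays in $\Sigma$ for small $\epsilon$, and \eqref{eq:hess} is positive along it. So $z$ is not a maximizer, and any maximizer is a second critical point.
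\end{proof}

As an illustration, take the unweighted complete bipartite network with $m\ge2$ groups on each side. Any camps satisfy $d(\mu,\nu)\ge1$ and $d(\mu,\mu)\le2(1-1/|\operatorname{supp}\mu|)$, and likewise for $\nu$. Their supports contain at most $2m$ groups in total, so $\upc(D)\le2(m-1)/m$. The uniform distributions on the two sides attain this value in both ratios. The threshold is therefore
\[
\theta^*=\frac{4(m-1)}{3m-2},
\]
which increases to $4/3$. Thus the bound of Theorem \ref{thm:main} is approached even by unweighted networks.

For the six groups of Section \ref{sec:examples}, the threshold is $8/7$. Deleting links until a tree remains restores uniqueness for all costs, by Proposition \ref{prop:neg}. So does adding all missing links, since then $d(\mu,\mu)<1=d(\mu,\nu)$. Uniqueness is therefore not monotone in the set of links.

\subsection{Relation to previous results}\label{sec:previous}

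The model of \cite{ER99} is our game with $b=0$ and a per capita cost, except that the losses need not be distances. With $b=0$, \eqref{eq:foc} gives
\[
\sum_i\pi_ir_i\gamma'(r_i)=\sum_{i,j}\pi_ip_ip_jd_{ij}.
\]
As ER observe, replacing $p$ by population shares turns the right side into a polarization index. It is the index $\sum_{i,j}\pi_i^2\pi_jd_{ij}$ that HO characterize. Theorem \ref{thm:main} says when the left side is a well-defined function of the network.

In \cite{ER11}, $b_i$ is inversely proportional to $\pi_i$. Moreover, the $\pi_i$ members of group $i$ contribute separately, each putting a weight $\alpha\in[0,1]$ on the payoff of every fellow member. With a strictly convex $\gamma$, members of a group contribute equally, and the equilibrium conditions are \eqref{eq:foc} with
\[
C_i'(x)=\frac{\gamma'(x/\pi_i)}{1-\alpha+\alpha\pi_i}.
\]
These costs satisfy M$(1/3)$ whenever $\gamma$ does. So when the public losses are distances, Theorem \ref{thm:main} replaces the assumption $\gamma'''\ge0$ by M$(1/3)$ in that model as well.

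The next result shows that this gain comes from the network structure. Its sufficiency part is essentially ER's theorem.

\begin{proposition}\label{prop:ER}
Consider the payoffs $-\sum_jp_jv_{ij}-\gamma(x_i/\pi_i)$, where $v_{ii}=0$ and the $v_{ij}$, $i\ne j$, are arbitrary positive numbers.
\begin{itemize}
\item[(i)] The equilibrium is unique for all $v$ and $\pi$ if and only if $\gamma$ satisfies \emph{M}$(1)$. This remains true if $v$ is required to be symmetric.
\item[(ii)] If $\gamma(r)=r^\theta/\theta$ with $1<\theta<2$, there are multiple equilibria for some $\pi$ and some asymmetric $v$ that satisfies the triangle inequality.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Under M$(1)$, define $F$ as in Step 1 above, now with $\eta_i\ge1$. Let $u\ne0$ have $\av u\ge0$, and let $u_i>0$ be a largest entry. By \eqref{eq:jac}, $(Ju)_i\ge0$. Equality would require $u$ to be constant and $\av u=0$, which is impossible. So $u_i(Ju)_i>0$, and $F$ is injective. Conversely, if M$(1)$ fails, then M$(\eta)$ fails for some $\eta\in(0,1)$, and Lemma \ref{lem:two} gives a symmetric example with two equilibria.

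(ii) Take two camps of two groups each, with group sizes $\pi_1$ in the first camp and $\pi_2$ in the second. All losses equal $1$, except that a group of the second camp loses only $\epsilon\in(0,1)$ when a group of the first wins. Any path of two steps has length at least $1$, so the triangle inequality holds.

Consider profiles that are constant on each camp, and let $z$ be the ratio of the first camp's effort to the second's. By \eqref{eq:foc}, such a profile can be rescaled to an equilibrium if
\[
H_\epsilon(z):=\frac{z+2}{(1+2\epsilon z)\,z^{\theta-1}}=(\pi_2/\pi_1)^\theta .
\]
Since $H_0(z)\to\infty$ as $z\to\infty$, there are $z_1<z_2$ and $\epsilon>0$ with $H_\epsilon(z_1)<H_\epsilon(z_2)$. Since $H_\epsilon(z)\to\infty$ as $z\to0$, the value $H_\epsilon(z_2)$ is also attained on $(0,z_1)$. Choose the sizes so that $(\pi_2/\pi_1)^\theta$ equals this value.
\end{proof}

Conditions for uniqueness in nonlinear eigenvector problems are often derived from the contraction coefficient of \cite{Birkhoff57}; see \cite{GHT20}. That coefficient is built from cross-ratios of matrix entries, and it has the same algebraic form as the elasticity threshold $(\loc-1)/(\loc+1)$ in Theorem \ref{thm:exact}. It equals $1$ for every loss matrix, however, because the diagonal is zero. It therefore gives no information for $\theta<2$.

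\subsection{The lateral ratio and its role in the network setting}

HO vary their bound $c$ and obtain a nested family of intervals for the exponent of the polarization index. For conflict, the corresponding family has a closed form.

\begin{theorem}\label{thm:gen}
Fix $c>1$ and let the prize be public. A per capita cost $\gamma$ yields a unique equilibrium for all $\pi$ and all loss matrices with $\upc(D)<c$ if and only if it satisfies \emph{M}$(\eta)$ with
\[
\eta=\frac{c-1}{c+1}.
\]
Sufficiency extends to arbitrary costs $C_1,\dots,C_n$ that each satisfy \emph{M}$(\eta)$.
\end{theorem}

\begin{proof}
\textit{Sufficiency.} Lemma \ref{lem:form}(iii) gives \eqref{eq:neg}. Steps 1 and 2 of the proof of Theorem \ref{thm:main} use only \eqref{eq:neg} and $0<\eta<1$, so it remains to find $\rho$ satisfying \eqref{eq:rho}. Take $\rho=\frac2{1-\eta}\mathbf 1$. Then
\[
\av\rho=\frac{2}{1-\eta}\le\frac{2(1+\eta)}{1-\eta}=-2\av w,\qquad
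B(\rho,\rho)=\frac4{1-\eta}\sum_ip_it_i>0.
\]
Finally, $w+\rho=u$. Since $b=0$, \eqref{eq:sign} and \eqref{eq:w} give $B(w,u)=\sum_ip_iu_iy_i\ge0$.

\textit{Necessity.} This is Lemma \ref{lem:two}.
\end{proof}

The range $c>2$ covers losses that are convex in distance. Suppose that the loss is $d_{ij}^\kappa$, where $\kappa\ge1$ and $d$ is a network distance. Then $d_{ij}^\kappa\le2^{\kappa-1}(d_{ik}^\kappa+d_{kj}^\kappa)$, and the proof of Lemma \ref{lem:form}(i) shows that the lateral ratio is below $2^\kappa$. The example in Lemma \ref{lem:two} with $c=2^\kappa$ is the $\kappa$-th power of a metric. The exact elasticity for this class is therefore $(2^\kappa-1)/(2^\kappa+1)$. Table \ref{tab} collects the main cases.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Losses & Prize & Condition on costs & Power costs\\
\midrule
Distances on a tree & public & none & $\theta\ge1$\\
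Distances on any network & public or mixed & M$(1/3)$ & $\theta\ge4/3$\\
Squared network distances & public & M$(3/5)$ & $\theta\ge8/5$\\
Arbitrary & public or mixed & M$(1)$ & $\theta\ge2$\\
\bottomrule
\end{tabular}
\caption{Necessary and sufficient conditions for uniqueness throughout each class.}\label{tab}
\end{table}

\section{Conclusion}\label{sec:conc}

We have characterized the costs under which the Esteban--Ray game has a unique equilibrium whenever losses are distances. The triangle inequality caps the lateral ratio at $2$, and this lowers the required elasticity of marginal cost from $1$ to $1/3$. On trees, which include the language trees of applied work, a contest for a public prize needs no restriction beyond convexity. Where multiplicity does occur, our examples give it a simple form: the same society can sustain heavy fighting inside either of two divided camps.

Our formula for an individual network assumes power costs and a public prize. Without these assumptions, Theorems \ref{thm:main} and \ref{thm:gen} give sufficient conditions that are sharp over classes of networks, and we do not know the exact threshold of each single network. Whether natural adjustment processes converge to the unique equilibrium is a further question that we have not addressed.

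\appendix
\section{Appendix: Proofs}

Lemma \ref{lem:exist} is standard, and we include it for completeness. Lemmas \ref{lem:form}--\ref{lem:small} serve the sufficiency parts of Theorems \ref{thm:main} and \ref{thm:gen}, and Lemma \ref{lem:two} their necessity parts. Lemma \ref{lem:spec} is used for Theorem \ref{thm:exact}. Throughout, $t$, $\av\cdot$ and $B$ are as in Section \ref{sec:char}.

\begin{lemma}\label{lem:exist}
Let $v_{ii}=0$ and $v_{ij}>0$ for $i\ne j$. The equilibria are the profiles $x\ne0$ that satisfy \eqref{eq:foc}, and each has at least two active groups. An equilibrium exists. If all costs satisfy \emph{M}$(\eta)$ for some $\eta>0$, every equilibrium is positive.
\end{lemma}

\begin{proof}
At $x=0$ some group wins with probability below one, and it gains from a small positive effort. If exactly one group is active, it gains by halving its effort. Such a profile also violates \eqref{eq:foc}, since the active group has $R_i=0$. If at least two groups are active, each $U_i$ is concave in $x_i\in[0,\infty)$, with derivative $R_i-C_i'$. This proves the first claim.

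Let $\underline v$ and $\bar v$ be the smallest and largest $v_{ij}$ with $i\neq j$. Choose $\bar x$ with $\bar xC_i'(\bar x)>\bar v$ for all $i$. When efforts are restricted to $[\epsilon,\bar x]$, payoffs are continuous and concave in own effort, so an equilibrium $x^\epsilon$ exists \citep[Theorem 1]{Rosen65}. No group chooses $\bar x$, because there $R_i\le\bar v/\bar x<C_i'(\bar x)$. Hence $R_i(x^\epsilon)\le C_i'(x_i^\epsilon)$, with equality if $x_i^\epsilon>\epsilon$.

The group with the smallest effort has $R_i(x^\epsilon)\ge\underline v/(2X^\epsilon)$. So $X^\epsilon\ge\underline v/(2\max_iC_i'(\bar x))$. Any limit point of $x^\epsilon$ as $\epsilon\to0$ is therefore nonzero and satisfies \eqref{eq:foc}.

Finally, M$(\eta)$ gives $C_i'(x)\le x^\eta C_i'(1)$ for $x\le1$, so $C_i'(0)=0$. An inactive group would have $R_i>0=C_i'(0)$, contrary to \eqref{eq:foc}.
\end{proof}

\begin{lemma}\label{lem:form}
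Let $D$ be a loss matrix, $p$ a positive probability vector, and $\eta\ge0$.
\begin{itemize}
\item[(i)] If $D$ is a metric, then $d(\mu,\mu)<2d(\mu,\nu)$ for all camps $\mu,\nu$. In particular, $\upc(D)<2$.
\item[(ii)] Let $f$ take both signs and have camps $\mu,\nu$. With $a=\av{f^+}$ and $a'=\av{f^-}$,
\[
B(f,f)\le(1-\eta)\big(a^2d(\mu,\mu)+a'^2d(\nu,\nu)\big)-2(1+\eta)\,aa'\,d(\mu,\nu).
\]
\item[(iii)] If $\eta<1$ and $\upc(D)<(1+\eta)/(1-\eta)$, then \eqref{eq:neg} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\ell_i=\sum_k\nu_kd_{ik}$, which is positive on the support of $\mu$. Averaging the triangle inequality gives $d_{ij}\le\ell_i+\ell_j$. Hence
\[
d(\mu,\mu)\le\sum_{i\ne j}\mu_i\mu_j(\ell_i+\ell_j)=2d(\mu,\nu)-2\sum_i\mu_i^2\ell_i<2d(\mu,\nu).
\]

(ii) By the symmetry of $D$,
\[
\sum_ip_it_if_i^2=\sum_{i,j}p_ip_jd_{ij}\frac{f_i^2+f_j^2}2\ge\sum_{i,j}p_ip_jd_{ij}|f_i||f_j|.
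\]
The last sum equals $a^2d(\mu,\mu)+a'^2d(\nu,\nu)+2aa'd(\mu,\nu)$. The first sum in $B(f,f)$ is the same expression with a minus sign on the cross term. Substituting both in \eqref{eq:B} gives the claim.

(iii) If $f\ne0$ and $\av f=0$, then $a=a'>0$. By (ii),
\[
B(f,f)\le2a^2d(\mu,\nu)\big[(1-\eta)\upc(D)-(1+\eta)\big]<0.\qedhere
\]
\end{proof}

The next lemma is a variant of the familiar reverse Cauchy--Schwarz inequality for forms with one positive direction.

\begin{lemma}\label{lem:cone}
Suppose that $B(f,f)\le0$ whenever $\av f=0$. Let $w,\psi,\rho$ satisfy
\[
\av w<0<\av\psi,\quad B(w,\psi)\ge0,\quad B(\psi,\psi)>0,\quad 0<\av\rho\le-2\av w,\quad B(\rho,\rho)>0.
\]
Then $B(w,w+\rho)<0$.
\end{lemma}

\begin{proof}
Let $\lambda=-\av w/\av\psi>0$. Then $\av{w+\lambda\psi}=0$, so
\[
0\ge B(w,w)+2\lambda B(w,\psi)+\lambda^2B(\psi,\psi)>B(w,w).
\]
Next let $\tau=-\av w/\av\rho\ge1/2$. Then $\av{w+\tau\rho}=0$, so
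\[
0\ge B(w+\tau\rho,w+\tau\rho)=2\tau B(w,w+\rho)+(1-2\tau)B(w,w)+\tau^2B(\rho,\rho).
\]
The second term on the right is nonnegative and the third is positive. The first must be negative.
\end{proof}

\begin{lemma}\label{lem:small}
Let $D$ be a metric, and let $\psi$ vanish outside a set $S$ with $s=\sum_{i\in S}p_i\le4/9$. Then
\[
\sum_{i,j}p_ip_jd_{ij}\psi_i\psi_j\le\frac23\sum_ip_it_i\psi_i^2 .
\]
\end{lemma}

\begin{proof}
Put $H_{ij}=3\psi_i\psi_j-\psi_i^2-\psi_j^2$. The claim is that $\sum_{i,j}p_ip_jd_{ij}H_{ij}\le0$. Define
\[
\ell_i=\frac1{1-s}\sum_{k\notin S}p_kd_{ik},\qquad W=\sum_{i\in S}p_i\ell_i\psi_i^2\ge0 .
\]
Pairs with both indices outside $S$ contribute zero. Pairs with exactly one index in $S$ contribute $-2(1-s)W$ in total.

For the remaining pairs, note that $H_{ij}=\frac54\psi_i^2-(\psi_j-\frac32\psi_i)^2$. By symmetry, $H_{ij}\le\frac54\min\{\psi_i^2,\psi_j^2\}$. The triangle inequality gives $d_{ij}\le\ell_i+\ell_j$, so
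\[
d_{ij}H_{ij}\le\tfrac54\big(\ell_i\psi_i^2+\ell_j\psi_j^2\big).
\]
These pairs contribute at most $\frac52sW$. The total is at most $(\frac92s-2)W\le0$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $c>1$ and $\eta=(c-1)/(c+1)$, and suppose that the per capita cost $\gamma$ violates \emph{M}$(\eta)$. Then there are $m\ge2$, $\delta\in(1,c)$ and $L>0$ for which the following game has at least two equilibria. The prize is public, and $2m$ groups of equal size form two camps of $m$ groups each. Losses are $\delta L$ within a camp and $L$ across camps. This loss matrix has $\upc(D)<c$.
\end{lemma}

\begin{proof}
There are $0<r_1<r_2$ and $\eta'\in(0,\eta)$ with $\gamma'(r_2)/\gamma'(r_1)\le(r_2/r_1)^{\eta'}$. Cut $[r_1,r_2]$ into intervals whose endpoints have a common ratio $z>1$. At least one of them, say $[r,zr]$, satisfies
\[
q:=\gamma'(zr)/\gamma'(r)\le z^{\eta'}.
\]
Convexity gives $q\ge1$. The function $z\mapsto(cz+1)/(z+c)$ has value $1$ and derivative $\eta>\eta'$ at $z=1$. With a fine enough subdivision we therefore have $q<(cz+1)/(z+c)$. By the intermediate value theorem, there is $c'\in[1,c)$ with
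\[
q=\frac{c'z+1}{z+c'}.
\]
Choose $m$ so large that $\delta:=c'm/(m-1)<c$.

Let every group have size $\pi_0$. Let per capita effort be $r$ in the first camp and $zr$ in the second, so that $X=m\pi_0r(1+z)$. The marginal returns in the two camps are
\[
\frac{Lm\pi_0r\,(c'+z)}{X^2}\qquad\text{and}\qquad\frac{Lm\pi_0r\,(c'z+1)}{X^2}.
\]
The marginal costs are $\gamma'(r)/\pi_0$ and $\gamma'(zr)/\pi_0$. In both pairs the ratio of the second number to the first is $q$, so one value of $L$ makes \eqref{eq:foc} hold for all groups. Exchanging the roles of the two camps gives another equilibrium, distinct from the first because $z>1$.

Finally, any camps $\mu,\nu$ satisfy $d(\mu,\mu),d(\nu,\nu)\le\delta L$ and $d(\mu,\nu)\ge L$. Thus $\upc(D)\le\delta<c$.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $D$ be a loss matrix and $\eta>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $(1-\eta)\,\loc(D)\le1+\eta$.
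\item[(b)] For every positive probability vector $p$, we have $B(f,f)\le0$ whenever $\sum_ip_it_if_i=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (b) fails at $p$. The matrix with entries $p_jd_{ij}/t_i$ is self-adjoint for the inner product $\sum_ip_it_if_ih_i$, and $\mathbf 1$ is an eigenvector. So it has an eigenvector $f$ that is orthogonal to $\mathbf 1$, with an eigenvalue $\lambda>\eta$. This $f$ takes both signs. Define $a,a',\mu,\nu$ from $f$ as in Lemma \ref{lem:form}(ii), and write $B_\lambda$ for the form \eqref{eq:B} with $\lambda$ in place of $\eta$. Since $B_\lambda(f,\cdot)=0$,
\[
B_\lambda(f^+,f^+)=B_\lambda(f^-,f^-)=B_\lambda(f^+,f^-)=aa'd(\mu,\nu)>0.
\]
In particular, $d(\mu,\mu)$ and $d(\nu,\nu)$ are positive, and $B_\lambda$ is positive semidefinite on the span of $f^+$ and $f^-$. Apply Lemma \ref{lem:form}(ii) to
\[
h=\frac{f^+}{a\sqrt{d(\mu,\mu)}}-\frac{f^-}{a'\sqrt{d(\nu,\nu)}},
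\]
which has the same camps as $f$. We obtain
\[
0\le B_\lambda(h,h)\le2(1-\lambda)-2(1+\lambda)\frac{d(\mu,\nu)}{\sqrt{d(\mu,\mu)\,d(\nu,\nu)}}.
\]
Hence $\lambda<1$ and $(1-\lambda)\loc(D)\ge1+\lambda$. As $\eta<\lambda$, (a) fails.

Conversely, suppose that (a) fails. Let $\mu,\nu$ attain $\loc(D)$, and put $s=1/\loc(D)$, so that $1-\eta>(1+\eta)s$. Let $p$ be proportional to $\mu/\sqrt{d(\mu,\mu)}+\nu/\sqrt{d(\nu,\nu)}$. Formula \eqref{eq:B} still makes sense for this $p$, which may have zero entries. On the plane spanned by the indicator vectors of the two supports, $B$ has a matrix that is a positive multiple of
\[
\begin{pmatrix}1-\eta-\eta s&s\\ s&1-\eta-\eta s\end{pmatrix}.
\]
This matrix is positive definite. By continuity, $B$ remains positive definite on that plane when $p$ is replaced by a nearby positive probability vector. The plane contains a nonzero $f$ with $\sum_ip_it_if_i=0$, so (b) fails.
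\end{proof}

\end{document}
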